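\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}_1}
\newcommand{\sM}{\sqrt{M}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title[Non-isentropic fluid-particle flows]
{A short proof of global well-posedness and optimal decay for
non-isentropic fluid-particle flows}
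\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the non-isentropic compressible Navier-Stokes equations coupled to a
Vlasov-Fokker-Planck equation in three dimensions. Mu and Wang proved that small
$H^4$ perturbations of equilibrium give unique global solutions, which decay like
$(1+t)^{-3/4}$ if the data are also small in an $L^1$ norm. We give a short,
self-contained proof in which the $L^1$ norm only has to be finite. Friction and heat
exchange are written as the adjoint of one linear operator applied to the
Fokker-Planck flux, so that a single product estimate controls the kinetic
nonlinearity. The proof needs no five-moment decomposition, no energy estimates for
mixed derivatives, and no decay theory for the linearized problem. It also gives
exponential convergence on the torus for the energy-conserving system.
\end{abstract}

\maketitle

\section{Introduction}

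This paper concerns a cloud of Brownian particles suspended in a viscous,
heat-conducting gas. With the physical constants normalized as in the perturbation
equations of Mu and Wang \cite{MW}, the model is
\begin{equation}\label{phys}
\left\{\begin{aligned}
&\partial_t n+\dv(nu)=0,\\
&\partial_t(nu)+\dv(nu\otimes u)-\Delta u+\nabla p=\cM,\\
&\partial_t(nE)+\dv\big((nE+p)u\big)-\Delta\vartheta=\cF,\\
&\partial_tF+v\cdot\nabla_xF=\dv_v\big((v-u)F+\vartheta\nabla_vF\big).
\end{aligned}\right.
\end{equation}
Here $x$ lies in $\Omega=\R^3$ or $\T^3$, and $v\in\R^3$. The gas has density $n$,
velocity $u$, temperature $\vartheta$, pressure $p=n\vartheta$ and specific energy
$E=\vartheta+\frac12|u|^2$. The particles have distribution $F(t,x,v)\ge0$, and they
transfer momentum and energy to the gas at the rates
\[
\cM=\int(v-u)F\dd v,\qquad \cF=\int\big(v\cdot(v-u)-3\vartheta\big)F\dd v .
\]
The inviscid model was proposed for thin sprays in \cite{BB}. Our aim is a simple proof
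of the stability of the equilibrium $(F,n,u,\vartheta)=(M,1,0,1)$, where
$M=(2\pi)^{-3/2}e^{-|v|^2/2}$.

We first recall the related work. When only momentum is exchanged, solutions near
equilibrium were constructed by Goudon, He, Moussa and Zhang \cite{GHMZ} and by
Carrillo, Duan and Moussa \cite{CDM} for incompressible fluids, and in \cite{CKL,LMW}
for compressible ones. Recent treatments of the incompressible case, using no velocity
derivatives of the data, are due to Ni \cite{Ni} and to Dechicha and Hmidi \cite{DH}.

With energy exchange, global existence and decay were first proved in \cite{MW}. That
proof follows the macro-micro method of Guo \cite{Guo}. It projects onto five moments,
derives equations for the stress and the heat flux, and estimates the mixed
derivatives of the microscopic part inductively. It then studies the linearized
semigroup with a specially chosen source. Li, Ni and Wu later obtained an $H^2$ theory
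for the model with the full viscous stress; see the account in
\cite[Section 1.1]{LNX}. Li, Ni and Xin \cite{LNX} proved estimates that are uniform in
the viscosity and the heat conductivity, and so reached the inviscid model. They too use
the macro-micro decomposition and mixed derivatives, and they derive decay from linear
and nonlinear estimates at low and high frequencies. Our argument uses viscosity and
heat conduction, and does not recover their inviscid result.

The simplification comes from three observations.

First, $\cM$ and $\cF$ are moments of the flux in the last equation of \eqref{phys}.
For the perturbation $U$, the Fokker-Planck operator and the two exchange terms
together take the form $-B^*(BU-Q)$, with $B$ linear and $Q$ quadratic. Thus $Q$ is
always paired with the dissipated quantity $BU$, and no cancellation has to be found by
computing moments. Moreover $BU$ and $(u,\vartheta-1)$ control all of $U$ except the
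densities of the two phases, and the same cross term recovers both.

Second, the $H^4_{x,v}$ norm is controlled by pure $x$-derivatives and pure
$v$-derivatives. The latter commute with the coefficients $u$ and $\vartheta$. One linear
estimate bounds them after the solution has been constructed.

Third, the basic energy identity at a fixed frequency bounds the Fourier transform of
$U$, and Fourier splitting converts this bound into decay. The resulting inequality is
linear in the unknown bound, so the $L^1$ norm of the data need not be small.

Several ingredients are borrowed. In the isothermal incompressible case the
dissipation is already written as one square in \cite{GHMZ}; our operator $B$ extends
this to the temperature. The notation $A^*A$ follows \cite{Vi}. Cross terms of the kind
we use go back to \cite{MN,SK}, and both of ours occur among the correctors of
\cite{MW}. Fourier splitting is due to Schonbek \cite{Sch}. For other equations, decay
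without linear analysis or low-frequency smallness was obtained in \cite{GW,XX}.
Lemma \ref{chain} is a standard fact in the spirit of \cite[Appendix A]{De}, and we
include its proof. We use no result of \cite{MW}. Apart from elementary functional
analysis and Sobolev space theory, we quote only the solvability of a linear transport
equation in $H^4$.

Section 2 contains the reformulation and the statements. Existence and uniqueness in
$\R^3$ are proved in Section 3, and the decay rate in Section 4. Section 5 treats the
torus.

\section{Preliminaries and main results}

\subsection{Reformulation}
Put $F=M+\sM f$, $n=1+\rho$, $\vartheta=1+\theta$, and
\[
a=\int \sM f\dd v,\qquad b=\int v\sM f\dd v,\qquad
\omega=\int\frac{|v|^2-3}{\sqrt6}\sM f\dd v .
\]
With $\mathcal Lf=M^{-1/2}\dv_v\big(M\nabla_v(M^{-1/2}f)\big)$, we study the Cauchy
problem
\begin{align}
&\partial_tf+v\cdot\nabla_xf+u\cdot\nabla_vf-\tfrac12u\cdot vf
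 -u\cdot v\sM-\theta(|v|^2-3)\sM\nonumber\\
&\hspace{4cm}=\mathcal Lf+\theta M^{-1/2}\Delta_v(\sM f),\label{eqf}\\
&\partial_t\rho+u\cdot\nabla\rho+(1+\rho)\dv u=0,\label{eqr}\\
&\partial_tu+u\cdot\nabla u+\frac{1+\theta}{1+\rho}\nabla\rho+\nabla\theta
 =\frac{\Delta u+\cM}{1+\rho},\label{equ}\\
&\partial_t\theta+u\cdot\nabla\theta+(1+\theta)\dv u
 =\frac{\Delta\theta+\cF-u\cdot\cM-\sigma u\cdot\Delta u}{1+\rho},\label{eqt}\\
&(f,\rho,u,\theta)|_{t=0}=U_0=(f_0,\rho_0,u_0,\theta_0),\label{data}
\end{align}
where $\sigma\in\{0,1\}$ and
\begin{equation}\label{MF}
\cM=b-(1+a)u,\qquad \cF=\sqrt6\,\omega-3(1+a)\theta-u\cdot b .
\end{equation}
The system \eqref{phys} corresponds to $\sigma=1$. The perturbation system displayed in
\cite[(2.1)--(2.4)]{MW} omits the term $u\cdot\Delta u$ and corresponds to $\sigma=0$.
We treat both. Numbered references to \cite{MW} are to its arXiv version.

\subsection{Notations}
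We write $U=(f,\rho,u,\theta)$ and $z=(u,\theta)$, and regard $U$ as a function of $x$
with values in the Hilbert space $L^2_v\times\R^5$. The symbols $|\cdot|$ and
$\langle\cdot,\cdot\rangle$ denote the norm and inner product of $L^2_v$, of Euclidean
spaces, and of their products. For functions of $x$ with values in such a space,
\[
(g,h)_k=\sum_{|\alpha|\le k}\int_\Omega
\langle\partial_x^\alpha g,\partial_x^\alpha h\rangle\dd x,\qquad
\|g\|_k^2=(g,g)_k,\qquad \|g\|_{L^1}=\int_\Omega|g|\dd x .
\]
Thus $\|\cdot\|_k$ is the norm of $H^k_x$ and involves no $v$-derivative. We abbreviate
$\|\cdot\|=\|\cdot\|_0$ and $\nabla=\nabla_x$, and set
$\hat g(\xi)=\int e^{-ix\cdot\xi}g\dd x$. The spaces $X$ and $\cZ$ have the norms
\[
\|U\|_X=\|f\|_{H^4_{x,v}}+\|(\rho,u,\theta)\|_{H^4},\qquad
\|U\|_{\cZ}=\|f\|_{L^2_v(L^1_x)}+\|(\rho,u,\theta)\|_{L^1}.
\]
The positive constants $C$ and $\lambda$ may change from line to line. They do not
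depend on time, on the data, or on any approximation parameter.

\subsection{The flux form of the system}
Let $A=\nabla_v+\frac v2$ and $A^*=-\nabla_v+\frac v2$. Then
$\mathcal L=-A^*\cdot A$, $A\sM=0$ and $A^*\sM=v\sM$. Integration by parts gives
\begin{equation}\label{AA}
|Af|^2=|\nabla_vf|^2+\tfrac14|vf|^2-\tfrac32|f|^2,\qquad
|A^*f|^2=|Af|^2+3|f|^2 .
\end{equation}
The flux $(v-u)F+\vartheta\nabla_vF$ equals $\sM J$, where
\begin{equation}\label{J}
\begin{gathered}
J=(A-u-\theta A^*)(\sM+f)=BU-Q,\\
BU:=Af-(u+\theta v)\sM,\qquad Q:=uf+\theta A^*f .
\end{gathered}
\end{equation}
Equation \eqref{eqf} reads $\partial_tf+v\cdot\nabla f=-A^*\cdot J$. Also
$\cM_i=\langle J_i,\sM\rangle$ and $\cF=\langle J,v\sM\rangle$. The formal adjoint of
$B$ therefore satisfies
\[
B^*J=(A^*\cdot J,\,0,\,-\cM,\,-\cF),
\]
and \eqref{eqf}--\eqref{eqt} is equivalent to
\begin{equation}\label{sys}
\partial_tU=\cG(U):=-\mathcal TU+(0,0,\Delta u,\Delta\theta)-B^*(BU-Q)+S .
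\end{equation}
Here $\mathcal TU=(v\cdot\nabla f,\ \dv u,\ \nabla\rho+\nabla\theta,\ \dv u)$ is
skew-symmetric, and $S=(0,S_\rho,S_u,S_\theta)$ with
\begin{align*}
S_\rho&=-\dv(\rho u),\\
S_u&=-u\cdot\nabla u+\frac{\rho-\theta}{1+\rho}\nabla\rho
 -\frac{\rho}{1+\rho}(\Delta u+\cM),\\
S_\theta&=-\dv(\theta u)-\frac{\rho}{1+\rho}(\Delta\theta+\cF)
 -\frac{u}{1+\rho}\cdot(\cM+\sigma\Delta u).
\end{align*}
Besides the formula for $S_\rho$, we only use that each component of $S$ is a linear
combination of products $\phi Z$, where
\begin{equation}\label{form}
\phi\text{ is a component of }(\rho,z)\text{ or }\frac{(\rho,z)}{1+\rho},\qquad
Z\text{ is a component of }(\nabla\rho,\nabla z,\Delta z,\cM,\cF).
\end{equation}

The Hermite functions diagonalize $A^*\cdot A$, with eigenvalues $0,1,2,\dots$ and
kernel spanned by $\sM$. Together with \eqref{AA} and \eqref{J}, this gives, for
$f^\perp:=f-a\sM$,
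\begin{equation}\label{coer}
|f^\perp|\le|Af|\le|BU|+C|z|,\qquad |A^*f|\le|BU|+C|U| .
\end{equation}
By linearity, \eqref{coer} also applies to $x$-derivatives and to differences.

\subsection{Main results}
Solutions are understood in the sense of distributions. The first theorem contains
\cite[Theorem 2.1]{MW}, where $\|U_0\|_{\cZ}$ is assumed small in \eqref{decay}.

\begin{Theorem}\label{T1}
Let $\Omega=\R^3$ and $\sigma\in\{0,1\}$. There are $\varepsilon_0,C>0$ with the
following property. If $\|U_0\|_X\le\varepsilon_0$ and $M+\sM f_0\ge0$, then
\eqref{eqf}--\eqref{data} has a unique solution $U\in C([0,\infty);X)$. It satisfies
$M+\sM f\ge0$ and
\begin{equation}\label{bound}
\sup_{t\ge0}\|U(t)\|_X\le C\|U_0\|_X .
\end{equation}
If in addition $U_0\in\cZ$, then for all $t\ge0$
\begin{equation}\label{decay}
\|U(t)\|_X\le C(1+t)^{-3/4}\big(\|U_0\|_X+\|U_0\|_{\cZ}\big).
\end{equation}
\end{Theorem}

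On the torus, the perturbations of the two masses, the total momentum and the total
energy form the vector
\[
\Lambda(U)=\int_{\T^3}\Big(a,\ \rho,\ b+(1+\rho)u,\
\tfrac{\sqrt6}{2}\omega+(1+\rho)\big(\theta+\tfrac12|u|^2\big)\Big)\dd x .
\]

\begin{Theorem}\label{T2}
Let $\Omega=\T^3$ and $\sigma=1$. There are $\varepsilon_0,\lambda,C>0$ with the
following property. If $\|U_0\|_X\le\varepsilon_0$, $M+\sM f_0\ge0$ and
$\Lambda(U_0)=0$, then \eqref{eqf}--\eqref{data} has a unique solution
$U\in C([0,\infty);X)$. It satisfies $M+\sM f\ge0$ and
$\|U(t)\|_X\le Ce^{-\lambda t}\|U_0\|_X$ for all $t\ge0$.
\end{Theorem}

\begin{Remark}
This is \cite[Theorem 2.2]{MW} for the original system \eqref{phys}. The proof there
also uses conservation of energy, which requires $\sigma=1$. For $\sigma=0$ the decay
assertion is false; see Remark \ref{false}.
\end{Remark}

\section{Global existence in the whole space}

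In this section and the next, $\Omega=\R^3$. We use the functionals
\[
\cE=\|U\|_4^2,\qquad \cD_0=\|BU\|_4^2+\|\nabla z\|_4^2,\qquad
\cD=\cD_0+\|\nabla U\|_3^2 .
\]

\subsection{A priori estimates}
Throughout this subsection we assume $\cE\le\delta^2$, where $\delta\in(0,1)$ is a small
absolute constant. In particular, we may assume $\|(\rho,z)\|_{L^\infty}\le\frac14$.

\subsubsection{Estimates in the space variable}

\begin{Lemma}\label{nonlin}
If $\cD<\infty$, then
\begin{equation}\label{QS}
\|Q\|_4+\|S\|_3+\|S\|_{L^1}\le C\sqrt{\cE\cD},\qquad
\|Q\|_{L^1}^2\le C\cE(\cE+\cD).
\end{equation}
If also $\rho\in H^5$, then $|(S,U)_4|\le C\sqrt{\cE}\,\cD$.
\end{Lemma}

\begin{proof}
For scalar $g\in H^4$ and Hilbert-valued $h\in H^4_x$,
\begin{equation}\label{sob}
\|g\|_{L^\infty}\le C\|\nabla g\|_1,\qquad \|gh\|_4\le C\|\nabla g\|_3\|h\|_4 .
\end{equation}
The first bound is Sobolev's inequality. For the second, expand by Leibniz' rule. Put
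the factor containing $g$ in $L^\infty$ if it carries at most two derivatives, and the
factor containing $h$ otherwise.

By \eqref{coer} and \eqref{sob},
\[
\|Q\|_4\le C\|\nabla z\|_3\big(\|U\|_4+\|BU\|_4\big),\qquad
\|Q\|_{L^1}\le C\|z\|\big(\|U\|+\|BU\|\big).
\]
Since $\|\nabla z\|_3^2\le C\min\{\cE,\cD\}$, both bounds for $Q$ follow. In particular
$\|(\cM,\cF)\|_4\le C\|J\|_4\le C\sqrt{\cD}$. As $H^3$ is an algebra, the factors in
\eqref{form} satisfy $\|\phi\|_3\le C\sqrt{\cE}$ and $\|Z\|_3\le C\sqrt{\cD}$, and
$\|\phi Z\|_3+\|\phi Z\|_{L^1}\le C\|\phi\|_3\|Z\|_3$. This proves \eqref{QS}.

In $(S,U)_4$, the term of order zero is at most
$\|S\|_{L^1}\|(\rho,z)\|_{L^\infty}$. The terms of orders one to three are at most
$C\|S\|_3\|\nabla U\|_2$. After one integration by parts, the $z$-components of order
four are at most $C\|S\|_3\|\nabla z\|_4$. All of these are bounded by
$C\sqrt{\cE}\,\cD$. Finally, for $|\alpha|=4$, the function
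$\partial^\alpha S_\rho+u\cdot\nabla\partial^\alpha\rho$ is a combination of products
$\partial^\beta\nabla u\,\partial^\gamma\rho$ with $|\beta|+|\gamma|=4$. Its $L^2$ norm
is at most $C\|\nabla u\|_4\|\rho\|_4$. Hence
\[
|(\partial^\alpha S_\rho,\partial^\alpha\rho)_0|
\le\tfrac12\|\dv u\|_{L^\infty}\|\partial^\alpha\rho\|^2
+C\|\nabla u\|_4\|\rho\|_4\|\partial^\alpha\rho\|\le C\sqrt{\cE}\,\cD.\qedhere
\]
\end{proof}

We prove the energy inequality directly for a Galerkin approximation, which makes a
separate local existence theorem unnecessary. For $N\ge2$, let $X_N$ be the space of
square integrable $U$ such that $\hat U$ is supported in $\{|\xi|\le N\}$ and $f/\sM$
is a polynomial in $v$ of degree at most $N$. The $L^2$-orthogonal projection $P_N$ onto
$X_N$ is the product of a frequency cutoff $\Pi_N$ and a Hermite truncation. It is
orthogonal for every $(\cdot,\cdot)_k$. Consider
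\begin{equation}\label{gal}
\partial_tU=P_N\cG(U),\qquad U(0)=P_NU_0 .
\end{equation}

\begin{Proposition}\label{energy}
There is a quadratic form $\cH$ on $H^4_x$, independent of $N$, with
$\frac12\cE\le\cH\le2\cE$, such that every solution $U\in C^1([0,T];X_N)$ of \eqref{gal}
with $\cE\le\delta^2$ satisfies
\begin{equation}\label{lyap}
\ddt\cH+\lambda\cD\le0 .
\end{equation}
\end{Proposition}

\begin{proof}
Take the $H^4_x$ inner product of \eqref{gal} with $U$. By Lemma \ref{nonlin},
\begin{equation}\label{basic}
\frac12\ddt\cE+\cD_0=(Q,BU)_4+(S,U)_4\le C\sqrt{\cE}\,\cD .
\end{equation}
Let $\varrho=(\rho,a)$ and $j=(u,b)$. Since $b_i=\langle f^\perp,v_i\sM\rangle$,
\eqref{coer} gives
\begin{equation}\label{missing}
\|\nabla f^\perp\|_3^2+\|\nabla j\|_3^2\le C\cD_0,\qquad
\cD\le C\big(\cD_0+\|\nabla\varrho\|_3^2\big).
\end{equation}
To control $\nabla\varrho$, we read the mass and momentum balances of the two phases
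from \eqref{gal}:
\begin{align*}
\partial_t\rho&=-\dv u+\Pi_NS_\rho,&
\partial_tu+\nabla\rho&=\Delta u-\nabla\theta+\Pi_N(\cM+S_u),\\
\partial_ta&=-\dv b,&
\partial_tb+\nabla a&=-\int v\sM\,(v\cdot\nabla f^\perp)\dd v-\Pi_N\cM .
\end{align*}
By \eqref{QS}, \eqref{missing} and $|\cM|\le|BU|+|Q|$, they imply
\[
\|\partial_t\varrho\|_3^2+\|\partial_tj+\nabla\varrho\|_3^2\le C(\cD_0+\cE\cD).
\]
Therefore
\begin{align*}
\ddt(j,\nabla\varrho)_3
&=-\|\nabla\varrho\|_3^2+(\partial_tj+\nabla\varrho,\nabla\varrho)_3
 -(\dv j,\partial_t\varrho)_3\\
&\le-\tfrac12\|\nabla\varrho\|_3^2+C(\cD_0+\cE\cD).
\end{align*}
Set $\cH=\cE+\tau(j,\nabla\varrho)_3$ with $\tau>0$ small and fixed. Then
$\frac12\cE\le\cH\le2\cE$, and \eqref{basic} and \eqref{missing} yield
\begin{equation}\label{prelyap}
\ddt\cH+2\lambda\cD\le C\sqrt{\cE}\,\cD .
\end{equation}
This gives \eqref{lyap} when $\delta$ is small.
\end{proof}

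\subsubsection{Estimates in the velocity variable}
Let $Y=\partial_t+v\cdot\nabla_x$. Let $V$ be the space of $h\in L^2_{x,v}$ with
$\nabla_vh,\,vh\in L^2_{x,v}$, normed by $\|h\|_V^2=\|h\|^2+\|Ah\|^2$. The pairing of
$V'$ with $V$ is also written $(\cdot,\cdot)_0$. Note that $J\mapsto A^*\cdot J$ is
bounded from $L^2_{x,v}$ to $V'$. For $h\in V$, \eqref{AA} gives
$\|uh+\theta A^*h\|\le\frac14\|Ah\|+\|h\|$, and hence
\begin{equation}\label{garding}
\big((A-u-\theta A^*)h,Ah\big)_0\ge\tfrac12\|Ah\|^2-\|h\|^2 .
\end{equation}

\begin{Lemma}\label{chain}
Let $h\in L^2(0,T;V)$ and $Yh\in L^2(0,T;V')$. Then $h\in C([0,T];L^2_{x,v})$, and
$\frac12\ddt\|k\|^2=(Yh,k)_0$ both for $k=h$ and for $k=\min\{h+\sM,0\}$.
\end{Lemma}

\begin{proof}
If $h\in C^1([0,T];V)$ has bounded $x$-frequencies, both identities hold because the
transport term integrates to zero. In general there are such functions $h_m$ with
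$h_m\to h$ in $L^2V$ and $Yh_m\to Yh$ in $L^2V'$. Indeed, a frequency cutoff in $x$
commutes with $Y$ and makes $v\cdot\nabla_x$ bounded from $V$ to $L^2_{x,v}$, after
which we reflect and mollify in time. The first identity for $g=h_m-h_l$, averaged over
the starting time, gives
\[
\sup_{[0,T]}\|g\|^2\le T^{-1}\|g\|_{L^2V}^2+2\|Yg\|_{L^2V'}\|g\|_{L^2V}.
\]
So $h_m\to h$ in $C([0,T];L^2_{x,v})$, and the first identity passes to the limit. The
functions $k_m=\min\{h_m+\sM,0\}$ satisfy $k_m^2\le h_m^2$ and
$Ak_m=\mathbf 1_{\{k_m<0\}}Ah_m$. They therefore converge in $C([0,T];L^2_{x,v})$ and
weakly in $L^2V$, which gives the second identity.
\end{proof}

\begin{Proposition}\label{velocity}
Let $U:[0,T]\to H^4_x$ be weakly continuous and satisfy \eqref{eqf}, with
$\cE\le\delta^2$, $\int_0^T\cD\dd t<\infty$ and $U(0)=U_0\in X$. Then
$f\in C([0,T];H^4_{x,v})$ and
\begin{equation}\label{vel}
\|U(t)\|_X^2\le C\Big(e^{-t}\|U_0\|_X^2+\cE(t)+\int_0^te^{-(t-s)}\cE(s)\dd s\Big).
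\end{equation}
If $M+\sM f_0\ge0$, then $M+\sM f\ge0$.
\end{Proposition}

\begin{proof}
By Plancherel's theorem, $\|f\|_{H^4_{x,v}}$ is equivalent to
$\|f\|_4+\|(1-\Delta_v)^2f\|$. For $|\alpha|\le4$ we have $\partial_x^\alpha f\in L^2V$
and $Y\partial_x^\alpha f=-A^*\cdot\partial_x^\alpha J\in L^2V'$. Thus
$f\in C([0,T];H^4_x)$ by Lemma \ref{chain}.

Let $\eta$ be the Fourier variable dual to $v$. For $L\ge1$, let $W$ be the Fourier
multiplier with symbol $w(\eta)=\min\{1+|\eta|^2,L\}^2$, and put $h=Wf$. The operator
$W$ commutes with $\nabla_v$, $u$ and $\theta$. The commutator $[v,W]$ has symbol
$i\nabla_\eta w$, and
\[
|\nabla_\eta w|\le4w^{3/4}\le4w,\qquad |\xi|\,|\nabla_\eta w|\le3w+|\xi|^4 .
\]
Consequently $h\in L^2V$, and the following hold uniformly in $L$:
\begin{enumerate}
\item[(i)] $K_1=WAW^{-1}-A$ and $K_2=WA^*W^{-1}-A^*$ are bounded on $L^2_v$;
\item[(ii)] $\|[Y,W]f\|+\|W((u+\theta v)\sM)\|\le C(\|h\|+\sqrt{\cE})$.
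\end{enumerate}
Applying $W$ to $Yf=-A^*\cdot J$ gives
\begin{align*}
Yh&=-(A^*+K_2)\cdot WJ+[Y,W]f,\\
WJ&=(A-u-\theta A^*)h+(K_1-\theta K_2)h-W\big((u+\theta v)\sM\big).
\end{align*}
Hence $\|Yh\|_{V'}\le C(\|h\|_V+\sqrt{\cE})$. Lemma \ref{chain}, \eqref{garding} and
Young's inequality now give
\begin{equation}\label{hh}
\ddt\|h\|^2+\tfrac12\|Ah\|^2\le C\big(\|h\|^2+\cE\big).
\end{equation}
For each $\epsilon>0$ we have $w^2\le\epsilon|\eta|^2w^2+C_\epsilon$, uniformly in $L$.
By \eqref{AA}, this implies
$\|h\|^2\le\epsilon(\|Ah\|^2+\frac32\|h\|^2)+C_\epsilon\cE$. Taking $\epsilon$ small, we
improve \eqref{hh} to
\[
\ddt\|h\|^2+\|h\|^2+\tfrac14\|Ah\|^2\le C\cE .
\]
Integrating and letting $L\to\infty$ proves \eqref{vel}. The bounds for $h$ in $L^2V$
and for $Yh$ in $L^2V'$ are uniform in $L$, so they hold for $(1-\Delta_v)^2f$. By
Lemma \ref{chain} this function is continuous in $L^2_{x,v}$, and so
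$f\in C([0,T];H^4_{x,v})$.

Finally, let $k=\min\{f+\sM,0\}$. By \eqref{J}, $J=(A-u-\theta A^*)k$ almost everywhere
on $\{k<0\}$, while $Ak=0$ almost everywhere outside this set. Lemma \ref{chain} and
\eqref{garding} give $\frac12\ddt\|k\|^2=-(J,Ak)_0\le\|k\|^2$. Thus $k(0)=0$ implies
$k\equiv0$.
\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{T1}, except for \eqref{decay}]
Write $\cE_0=\|U_0\|_4^2$, and take $\varepsilon_0$ so small that
$\cE_0\le\delta^2/16$.

\smallskip
{\bf Step 1: Construction.}
The map $P_N\cG$ is Lipschitz on the ball $\{\cE\le\delta^2\}$ of the Hilbert space
$X_N$, so \eqref{gal} has a local solution $U_N$. By Proposition \ref{energy},
\begin{equation}\label{unif}
\cE(t)+2\lambda\int_0^t\cD\dd s\le4\cE_0\le\delta^2/4
\end{equation}
along $U_N$. Hence $U_N$ never reaches the boundary of the ball, and it is global.

Fix $\Phi\in\bigcup_NX_N$. Move all velocity operators in $(\cG(U),\Phi)_0$ onto $\Phi$.
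The result is a finite sum of terms $(\partial^\alpha_xU,\psi(\rho,z)\Psi)_0$, with
$|\alpha|\le2$, $\psi$ smooth, and $\Psi\in L^2$ fixed. Such a term is bounded on the
ball $\{\cE\le\delta^2\}$ of $H^4_x$. It is also continuous under weak convergence in
this ball. Indeed, $(\rho,z)$ then converges boundedly and locally uniformly by
Rellich's theorem, so $\psi(\rho,z)\Psi$ converges strongly in $L^2$.

The functions $t\mapsto(U_N(t),\Phi)_0$ are therefore uniformly Lipschitz. By the
Arzel\`a-Ascoli theorem and a diagonal argument, a subsequence satisfies
$U_N(t)\rightharpoonup U(t)$ in $H^4_x$ for every $t$, with $U$ weakly continuous. Weak
lower semicontinuity and Fatou's lemma give \eqref{unif} for $U$. Dominated convergence
gives
\[
(U(t),\Phi)_0=(U_0,\Phi)_0+\int_0^t(\cG(U),\Phi)_0\dd s .
\]
Since $\bigcup_NX_N$ is dense in $V\times(L^2)^5$, $U$ solves
\eqref{eqf}--\eqref{data}.

\smallskip
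{\bf Step 2: Regularity.}
Proposition \ref{velocity} and \eqref{unif} give $f\in C([0,\infty);H^4_{x,v})$, the
bound \eqref{bound}, and $M+\sM f\ge0$. For each $T$, we have $z\in L^2(0,T;H^5)$, and
$\partial_tz\in L^2(0,T;H^3)$ by \eqref{sys} and \eqref{QS}. Hence $z\in C([0,T];H^4)$.

For $\rho$ we use the following case of \cite[Theorem 3.19]{BCD}. If
$u\in C([0,T];H^4)$, $g\in L^1(0,T;H^4)$ and $\rho_0\in H^4(\R^3)$, then
$\partial_t\rho+u\cdot\nabla\rho=g$ has a solution in $C([0,T];H^4)$ with initial value
$\rho_0$. We take $g=-(1+\rho)\dv u\in L^2(0,T;H^4)$. Our $\rho$ is Lipschitz, so
integration along characteristics shows that it is this solution. Thus
$U\in C([0,\infty);X)$.

\smallskip
{\bf Step 3: Uniqueness.}
Let $U'\in C([0,T];X)$ be another solution with the same data. By continuity and
\eqref{unif}, it suffices to treat an interval on which $\|U'\|_4\le\delta$ and at whose
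left end $U'=U$.

We first check that $f'\in L^2V$. Let $W$ now be multiplication by
$(1+|v|^2/L)^{-1/2}$, with $L\ge1$. Then $h=Wf'\in L^2V$ and $[Y,W]=0$, and properties
(i) and (ii) hold for $U'$. These are all that the proof of \eqref{hh} used. Since
$\|h\|\le\delta$, \eqref{hh} bounds $h$ in $L^2V$ uniformly in $L$, and the claim
follows.

Let a tilde denote the difference between a quantity for $U$ and the same quantity for
$U'$. By Lemma \ref{chain} and \eqref{sys},
\[
\frac12\ddt\|\tilde U\|^2+\|B\tilde U\|^2+\|\nabla\tilde z\|^2
=(\tilde Q,B\tilde U)_0+(\tilde S,\tilde U)_0 .
\]
Here $\tilde Q=\tilde uf+\tilde\theta A^*f+u'\tilde f+\theta'A^*\tilde f$. By
\eqref{coer} and Sobolev's inequality, with $\cD$ evaluated at $U$,
\[
\|\tilde Q\|\le C(1+\sqrt{\cD})\|\tilde U\|+C\delta\|B\tilde U\| .
\]
By \eqref{form}, $\tilde S$ consists of terms $\tilde\phi Z+\phi'\tilde Z$. Using
\eqref{MF}, we have
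\[
\|Z\|_{L^\infty}+\|\phi'\|_{W^{1,\infty}}\le C\delta,\qquad
\|(\tilde\phi,\tilde{\cM},\tilde{\cF})\|\le C\|\tilde U\| .
\]
Integrate by parts once in the terms containing $\nabla\tilde\rho$ or $\Delta\tilde z$.
The only such term in $\tilde S_\rho$ is $-u'\cdot\nabla\tilde\rho$, which contributes
$\frac12\int\tilde\rho^2\dv u'\dd x$. The others are paired with $\tilde z$. We obtain
$|(\tilde S,\tilde U)_0|\le C\|\tilde U\|^2+C\delta\|\nabla\tilde z\|^2$. For small
$\delta$ it follows that $\ddt\|\tilde U\|^2\le C(1+\cD)\|\tilde U\|^2$, and Gronwall's
inequality gives $\tilde U=0$.
\end{proof}

\section{Large time behavior}

We estimate the Galerkin solutions, and write $U$ for $U_N$ until the last step.

\begin{proof}[Proof of \eqref{decay}]
Fix $T<\infty$, and define the finite number
\[
K=K_0+\cE_0\int_0^T\cE\dd t,\qquad\text{where}\quad K_0=\|U_0\|_{\cZ}^2+\cE_0 .
\]

{\bf Step 1: The Fourier transform is bounded.}
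Take the Fourier transform of \eqref{gal}, pair it with $\hat U(t,\xi)$, and take real
parts. The projection and the skew-symmetric term drop out. For almost every $\xi$,
\[
\tfrac12\partial_t|\hat U|^2+|B\hat U|^2
\le|\hat Q|\,|B\hat U|+|\hat S|\,|\hat U| .
\]
Hence $\partial_t|\hat U|^2\le\frac12\|Q\|_{L^1}^2+2\|S\|_{L^1}|\hat U|$. Also
$|\hat U(0,\xi)|\le\|U_0\|_{\cZ}$. Integration in time and Young's inequality give
\[
\sup_{[0,T]}|\hat U(\cdot,\xi)|^2\le2\|U_0\|_{\cZ}^2+\int_0^T\|Q\|_{L^1}^2\dd t
+4\Big(\int_0^T\|S\|_{L^1}\dd t\Big)^2 .
\]
By \eqref{QS} and the Cauchy-Schwarz inequality, the last two terms are at most
\[
C\int_0^T\cE(\cE+\cD)\dd t+C\int_0^T\cE\dd t\int_0^T\cD\dd t .
\]
In view of \eqref{unif}, we conclude that $|\hat U(t,\xi)|^2\le CK$ for $t\le T$.

\smallskip
{\bf Step 2: Fourier splitting.}
Let $0<r\le1$. Splitting $\|U\|^2$ at $|\xi|=r$, we find
\[
\cH\le C\big(\|U\|^2+\|\nabla U\|_3^2\big)\le C\big(Kr^3+r^{-2}\cD\big).
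\]
By \eqref{lyap}, $\ddt\cH+\lambda_1r^2\cH\le CKr^5$ on $[0,T]$, with an absolute
constant $\lambda_1>0$. Choose $t_0=2/\lambda_1$ and $r^2=t_0/(t+t_0)$. Then
\[
\ddt\big((t+t_0)^2\cH\big)\le CK(t+t_0)^{-1/2}.
\]
Since $\cH(0)\le2K$, it follows that
\begin{equation}\label{EK}
\cE(t)\le CK(1+t)^{-3/2},\qquad 0\le t\le T .
\end{equation}

{\bf Step 3: Conclusion.}
Inserting \eqref{EK} into the definition of $K$ gives $K\le K_0+C\cE_0K$. We decrease
$\varepsilon_0$ so that $C\cE_0\le\frac12$. Then $K\le2K_0$, for every $T$ and $N$. Thus
$\cE(t)\le CK_0(1+t)^{-3/2}$ for all $t\ge0$, and this bound passes to the weak limit
$N\to\infty$. Now \eqref{vel} gives \eqref{decay}, and Theorem \ref{T1} is proved.
\end{proof}

\section{The periodic case}

Let $\Omega=\T^3$. Testing $Yf=-A^*\cdot J$ against $\sM$, $v\sM$ and
$\frac12(|v|^2-3)\sM$ gives
\[
\ddt\int\big(a,\ b,\ \tfrac{\sqrt6}2\omega\big)\dd x=-\int(0,\ \cM,\ \cF)\dd x .
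\]
From \eqref{eqr}--\eqref{eqt} we obtain $\ddt\int\rho\dd x=0$,
$\ddt\int(1+\rho)u\dd x=\int\cM\dd x$, and
\begin{equation}\label{loss}
\ddt\int(1+\rho)\big(\theta+\tfrac12|u|^2\big)\dd x
=\int\cF\dd x-(1-\sigma)\|\nabla u\|^2 .
\end{equation}
Thus $\Lambda(U)$ is constant along solutions when $\sigma=1$.

\begin{proof}[Proof of Theorem \ref{T2}]
On $\T^3$, \eqref{sob} holds with $\|g\|_2$ and $\|g\|_4$ in place of $\|\nabla g\|_1$
and $\|\nabla g\|_3$. So Lemma \ref{nonlin} holds with $\cD+\cE$ in place of $\cD$. For
Galerkin solutions with $\cE\le\delta^2$, \eqref{prelyap} becomes
\begin{equation}\label{pertor}
\ddt\cH+2\lambda\cD\le C\sqrt{\cE}\,(\cD+\cE).
\end{equation}

Let a bar denote the mean over $\T^3$. The moments of $B\bar U$ include
$\bar b-\bar u$ and $\sqrt6\,\bar\omega-3\bar\theta$. Up to an error $O(\cE)$, the
vector $\Lambda(U)/|\T^3|$ equals
$(\bar a,\bar\rho,\bar b+\bar u,\frac{\sqrt6}2\bar\omega+\bar\theta)$. Solving for
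$\bar a$, $\bar\rho$, $\bar u$, $\bar\theta$ and using \eqref{coer}, we get
\[
|\bar U|\le C\big(\|BU\|+|\Lambda(U)|+\cE\big).
\]
Poincar\'e's inequality then gives $\cE\le C(\cD+|\Lambda(U)|^2)$ for small $\delta$.
Hence \eqref{pertor} implies, with a new $\lambda$,
\begin{equation}\label{tor}
\ddt\cH+\lambda(\cH+\cD)\le C|\Lambda(U_N)|^2\le C\cH .
\end{equation}

If $\cH(U_0)$ is small, \eqref{tor} shows that the $U_N$ exist on $[0,1]$, with
$\cE\le\delta^2/4$ and $\int_0^1\cD\dd t$ bounded. As in Step 1 of Section 3.2, a
subsequence converges weakly at each time to a solution $U$ on $[0,1]$. By Rellich's
theorem and the conservation laws, $\Lambda(U_N(t))\to\Lambda(U(t))=0$, and this
convergence is bounded. The form $\cH$ is positive and continuous on $H^4_x$, hence
weakly lower semicontinuous. Integrating the first inequality in \eqref{tor} and letting
$N\to\infty$, we obtain
\[
\cH(U(t))\le e^{-\lambda t}\cH(U_0),\qquad 0\le t\le1 .
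\]
Only the smallness of $\cH(U_0)$ and the condition $\Lambda(U_0)=0$ were used. We may
therefore restart at $t=1,2,\dots$, which gives a global solution satisfying this bound
for all $t$.

Proposition \ref{velocity} and Steps 2 and 3 of Section 3.2 carry over to $\T^3$. (To
apply the transport theorem, multiply the periodic extensions of $\rho$ and $u$ by
smooth cutoffs, the second equal to one on the support of the first.) They give
continuity in $X$, positivity and uniqueness, and \eqref{vel} gives exponential decay in
$X$.
\end{proof}

\begin{Remark}\label{false}
Let $\sigma=0$. Take $f_0=0$, $\rho_0=0$, a small smooth $u_0\not\equiv0$ of mean zero,
and $\theta_0=-\frac12|u_0|^2$. Then $\Lambda(U_0)=0$. By \eqref{loss}, the last
component of $\Lambda(U(t))$ equals $-\int_0^t\|\nabla u\|^2\dd s$. This is negative
for $t>0$ and nonincreasing, so $U(t)$ cannot tend to zero. The term $u\cdot\Delta u$ is
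therefore needed in Theorem \ref{T2}.
\end{Remark}

\end{document}
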